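\documentclass[aps,prd,amsmath,amssymb,twocolumn,nofootinbib]{revtex4-1}

\begin{document}

\title{Detecting a wormhole throat with the images of a plunging hot spot}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An object that casts the shadow of a black hole may still be a wormhole, because neither the shadow nor a hot spot on a circular orbit measures the areas of the spheres inside that orbit. We show that a plunging hot spot does. The positions of its images and the derivatives of their arrival times lie on a quadric, whose coefficients give the metric at the position of the source. In any static and spherically symmetric spacetime, three images, or the primary and secondary images together with the shadow radius, give the metric along the plunge in closed form, up to a constant factor. The method needs no spectrum and no field equations, and it works behind the photon sphere. The hot spot has crossed a throat if and only if an explicit function of the data has a local minimum. For a rotating object seen edge-on, five images determine the equatorial metric. At other inclinations six images do, if the null geodesics separate as in Kerr and two conditions on the data hold. We prove that these conditions can be met for Kerr black holes and Kerr-like wormholes with any spin $0<a<M$.
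\end{abstract}

\maketitle

\section{Introduction}

The nature of the massive dark objects in galactic nuclei is partly a question about the shape of space. Around a spherical black hole (BH) that obeys the null energy condition, the spheres of symmetry shrink all the way to the horizon. In a traversable wormhole (WH), they reach a minimum area, the throat, and then grow again~\cite{mt,hv}. WHs require exotic matter or a modified theory of gravity, but it has proved difficult to exclude them by observation (see~\cite{rev} for a review).

In Ref.~\cite{lb}, Li and Bambi proposed a test based on the hot spots associated with the flares of SgrA$^*$. They compared Kerr BHs with one family of static WHs. They found that the secondary image of a hot spot on a circular orbit traces the apparent photon capture radius, which for those WHs is about half the BH value~\cite{b13}. Orbital motion has since been detected in flares~\cite{grav,alma}, and the size of the image of SgrA$^*$ has been found to be within about 10\% of the Kerr prediction~\cite{eht}.

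This disfavors one family of WHs and leaves the general question open. Other WHs, static~\cite{ds,sv,lima} or rotating~\cite{bueno,mazza}, have exactly the shadow of a BH, and hot spots orbiting a WH can look like those orbiting a BH~\cite{chen}. The difficulty is one of principle. If we multiply the metric by a positive function equal to one near the orbit and near the observer, no image changes, and yet we can create a minimum of the area anywhere else.

Several methods extract geometric information from images. Hot spots can measure the parameters of an assumed metric~\cite{tiede,yf,urso}. In a general spherical spacetime, their higher-order images give a few constants, such as the lensing exponent of the photon sphere~\cite{ab,koch}. The deflection angle can be inverted outside the photon sphere, which in Ref.~\cite{gd} yields the metric under the condition $g_{tt}g_{rr}=-1$. Infalling sources probe smaller radii, and their signals have been computed for particular WHs and other BH mimickers~\cite{kns,is,dg}. In mathematics, it is known that light determines the conformal structure and that free fall then fixes the scale~\cite{eps}. In Ref.~\cite{klu}, the conformal structure of a region is recovered from sources filling that region, seen by an open set of observers. We borrow two ideas from these last works: the light cone is a quadric, and a massive particle supplies the conformal factor.

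In the present paper, we show that one observer and finitely many images of one hot spot are enough, provided that the hot spot moves radially as well as in azimuth. The metric at each point of the trajectory follows algebraically from the light emitted there, with no model for the geometry that the light crosses afterwards. The comparison of two families of metrics in Ref.~\cite{lb} is thus replaced by a necessary and sufficient test for a throat, valid for arbitrary metric functions. To our knowledge, no such reconstruction has been given before. All our results are analytic and refer to ideal data.

\section{Hot spot model}

We consider a smooth, stationary, axisymmetric and asymptotically flat spacetime with an equatorial reflection symmetry, and we set $G_{\rm N}=c=1$. As in Ref.~\cite{lb}, the hot spot follows an equatorial geodesic. Here it is point-like and its orbit is not circular. Its specific energy $E>0$ and angular momentum $L$ are unknown, and we write $\ell=L/E$. It stays outside any horizon, and its light travels on null geodesics. We assume nothing about its spectrum or luminosity.

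The observer is at rest at a large distance, at inclination $i$ and azimuth $\phi=0$. We take the distance, the inclination, and the position and orientation of the system on the sky as known. Let $u$ be any parameter along the worldline of the hot spot, and let a prime denote $d/du$. The light emitted at $u$ forms the image $n$ at the time $t_n(u)$ and at the celestial coordinates $(\alpha_n,\beta_n)$. We only use regular images, whose rays depend smoothly on $u$. With the photon momentum normalized by $p_t=-1$, we have~\cite{gl}
\begin{equation}
\lambda_n\equiv p_\phi=-\alpha_n\sin i\,,\qquad p_\theta^2\big|_{\rm obs}=\beta_n^2\,.
\end{equation}

The observer must know which points on the tracks of different images come from the same event. In spherical symmetry the position angle provides this information, as shown below. In the rotating case we assume that the images have been matched, for instance through the intrinsic variability of the source.

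The remaining observable is $z_n=t_n'$. It obeys the standard redshift relation~\cite{perlick}, whose derivation we recall. Let $X$ be the variation with $u$ of the rays of one image, and $p$ their affine tangent. Then $\nabla_p(p\cdot X)=p\cdot\nabla_Xp=\frac12\partial_u(p\cdot p)=0$. Equating the values of $p\cdot X$ at the two ends of a ray, we get
\begin{equation}\label{z}
z_n=-p_\mu x'^\mu=t'-\lambda_n\phi'-p_x x'\,,
\end{equation}
where $x$ is any radial coordinate and the right-hand side is evaluated at the hot spot. We will combine Eq.~(\ref{z}) with the null condition to eliminate $p_x$.

By a throat we mean a strict local minimum, in the radial direction, of the circumference $2\pi\sqrt{g_{\phi\phi}}$ in the equatorial plane. In spherical symmetry this is the usual definition. A Kerr BH has no throat outside its horizon, because $g_{\phi\phi}=r^2+a^2+2Ma^2/r$ is increasing for $r>M$.

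\section{Testing the wormhole scenario}

We will prove that the images determine the metric of the equatorial plane at the radii swept by the hot spot, up to the constant factor $E^2$. They therefore decide whether there is a throat at those radii. We treat three cases, always with a nonzero radial velocity:
\begin{enumerate}
\item The spacetime is static and spherically symmetric, $L\neq0$, and $0\le i<\pi/2$. Any three images are enough. If the capture radius is known and the hot spot falls through the photon sphere during the observation, the primary and secondary images are enough for the whole infall behind that sphere.
\item The spacetime is arbitrary within our assumptions, and $i=\pi/2$. Any five images with $\beta_n=0$ are enough.
\item The null geodesics separate with the angular potential of Kerr, and $0<i<\pi/2$. Six images are enough, under two conditions that can be checked on the data.
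\end{enumerate}

Let us start from case 1. Any such metric can be written as
\begin{equation}\label{metric}
ds^2=A(x)\left[-dt^2+dx^2+R^2(x)\,d\Omega^2\right],
\end{equation}
with $x$ increasing towards the observer. The areal radius is $r=\sqrt A\,R$. The coordinate $x$ is regular at a throat.

Each ray lies in the plane through the center, the source and the observer. If $\cos\psi=\sin i\cos\phi$ with $0<\psi<\pi$, the images $n=0,1,2,\dots$ sweep the angles $\psi,\,2\pi-\psi,\,2\pi+\psi,\dots$ and appear at
\begin{equation}
(\alpha_n,\beta_n)=\frac{(-1)^n\,b_n}{\sin\psi}\,\left(\sin\phi,\,-\cos i\cos\phi\right),
\end{equation}
where $b_n$ is the impact parameter. The position angle of each image thus gives the azimuth $\phi$ of the emission event. The number of turns is fixed by matching a single event, such as the onset of the flare. We can then choose $u=\phi$, oriented so that $L>0$, and measure
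\begin{equation}\label{T}
T_n=\frac{dt_n}{d\phi}-\alpha_n\sin i\,.
\end{equation}

Let $y=dt/d\phi$ and $v=dx/dt$ describe the motion of the hot spot, and let $c_n$ be the value of $p_x$ at emission. Equation~(\ref{z}) and the null condition read
\begin{equation}\label{Tc}
T_n=y\,(1-vc_n)\,,\qquad c_n^2=1-\frac{b_n^2}{R^2}\,.
\end{equation}
For $v\neq0$, all the images of one event therefore lie on the same ellipse in the $(T,b)$ plane,
\begin{equation}\label{ell}
\frac{(T_n-y)^2}{v^2y^2}+\frac{b_n^2}{R^2}=1\,.
\end{equation}
For a circular orbit the ellipse collapses to a segment, and the construction below is not possible.

The ellipse determines the metric. Indeed, $E=A\,dt/d\tau$ and $L=AR^2d\phi/d\tau$, where $\tau$ is the proper time. Together with the normalization of the 4-velocity, these give
\begin{equation}\label{AE}
\ell=\frac{R^2}{y}\,,\qquad \frac{A}{E^2}=1-v^2-\frac{R^2}{y^2}\,.
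\end{equation}
We also have $|dx|=|v|\,y\,d\phi$ along the trajectory. Hence $y$, $v^2$ and $R$, as functions of $\phi$, give the whole of $ds^2/E^2$ in the shell swept by the hot spot. In particular,
\begin{equation}\label{main}
\frac{r^2}{L^2}=\frac{y^2(1-v^2)}{R^2}-1\,.
\end{equation}
Since $L$ is constant, \emph{the hot spot crosses a throat if and only if the right-hand side of Eq.~(\ref{main}) has a strict local minimum during the infall.}

It remains to find the ellipse. Two rays from the same event with the same $c_n$ have the same radial motion and sweep the same angle. Different images thus have different $c_n$, and for $v\ne0$ they have different $T_n$. By Eq.~(\ref{ell}), $b^2=R^2-k(T-y)^2$ is a quadratic polynomial in $T$, with $k=R^2/(vy)^2$. Interpolating through any three images, labeled $0,1,2$, we find
\begin{equation}\label{three}
\begin{aligned}
k&=-\sum_{n=0}^2\frac{b_n^2}{\prod_{m\neq n}(T_n-T_m)}\,,\\
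y&=\frac{T_0+T_1}{2}+\frac{b_0^2-b_1^2}{2k\,(T_0-T_1)}\,,\\
R^2&=b_0^2+k\,(T_0-y)^2\,,\qquad v^2=\frac{R^2}{ky^2}\,.
\end{aligned}
\end{equation}
This proves the first claim of case 1. The geodesic assumption does not enter Eq.~(\ref{three}), so the constancy of $R^2/y$ is an independent check of that assumption.

The third image is faint, and we now replace it with the apparent photon capture radius $b_c$ used in Ref.~\cite{lb}. This is the minimum of $R$ over the static region. The minimum exists for a BH and for a WH with two asymptotically flat ends, as $R$ diverges at a horizon and at infinity. By the photon sphere we mean a sphere $x=x_c$ where it is attained.

A ray with $b<b_c$ has no radial turning point. If it reaches the observer, it was emitted outwards and it sweeps the angle
\begin{equation}\label{Psi}
\Psi(b,x)=\int_x^{x_{\rm obs}}\frac{b\,d\bar x}{R\sqrt{R^2-b^2}}\,,
\end{equation}
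which satisfies $\partial_b\Psi>0$. When the primary and secondary images both have $b_n<b_c$, it follows that $b_0<b_1$ and $c_0>c_1>0$. By Eq.~(\ref{Tc}), $T_0>T_1$ is then equivalent to $v<0$. We call $\mathcal W$ the set of azimuths at which
\begin{equation}
b_0<b_c\,,\qquad b_1<b_c\,,\qquad T_0>T_1\,.
\end{equation}
These are conditions on the data. For $x\le x_c$, the integral~(\ref{Psi}) diverges as $b\to b_c$, because $R-b_c=O[(\bar x-x_c)^2]$. Both images then exist, are regular, and have $b_n<b_c$. So $\mathcal W$ contains the whole infall at and behind the photon sphere.

For $\phi\in\mathcal W$ and $\rho\ge b_c$, we define
\begin{equation}\label{Y}
Y_\phi(\rho)=T_1-(T_0-T_1)\left[\sqrt{\frac{\rho^2-b_0^2}{\rho^2-b_1^2}}-1\right]^{-1}.
\end{equation}
At $\rho=R$ the square root equals $c_0/c_1$, and Eq.~(\ref{Tc}) gives $Y_\phi(R)=y$. The square root is larger than one and strictly decreasing in $\rho$, so $Y_\phi$ is strictly decreasing. Since $R\ge b_c$, we have $Y_\phi(b_c)\ge y>0$ and
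\begin{equation}
\frac{b_c^2}{Y_\phi(b_c)}\le\frac{R^2}{y}=\ell\,,
\end{equation}
with equality exactly when $R=b_c$. If the hot spot falls through the photon sphere, we conclude that
\begin{equation}\label{lmax}
\ell=\max_{\phi\in\mathcal W}\frac{b_c^2}{Y_\phi(b_c)}\,.
\end{equation}
The moment of the crossing does not have to be known in advance.

We now put $R^2=\ell y$ in Eq.~(\ref{ell}) and eliminate $v$ between the two images. This gives $F(y)=0$, where
\begin{equation}
F(y)=(\ell y-b_0^2)(T_1-y)^2-(\ell y-b_1^2)(T_0-y)^2 .
\end{equation}
The cubic terms cancel, and $F=C_2y^2-C_1y+C_0$ with
\begin{equation}
\begin{aligned}
C_2&=2\ell\,(T_0-T_1)+b_1^2-b_0^2>0\,,\\
C_1&=\ell\,(T_0^2-T_1^2)+2\,(b_1^2T_0-b_0^2T_1)\,,\\
C_0&=b_1^2T_0^2-b_0^2T_1^2\,.
\end{aligned}
\end{equation}
The true $y$ is smaller than $T_1$, because $v<0$ and $c_1>0$. Hence $\ell T_1>R^2>b_1^2$ and $F(T_1)<0$. The two roots lie on opposite sides of $T_1$, and the physical one is the smaller:
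\begin{equation}\label{two}
\begin{aligned}
y&=\frac{C_1-\sqrt{C_1^2-4C_0C_2}}{2C_2}\,,\\
R^2&=\ell y\,,\qquad v^2=\frac{(T_0/y-1)^2}{1-b_0^2/R^2}\,.
\end{aligned}
\end{equation}
Equations~(\ref{lmax}), (\ref{two}) and (\ref{AE}) give the metric on $\mathcal W$ from the tracks of two images and the number $b_c$. This completes case 1. The root is simple, so the result depends smoothly on $\ell$ and on the data.

To see the size of the effect, consider the WHs of Ref.~\cite{lb}, for which $A=e^{-2M/r}$ and the throat is at $r=M$. A hot spot plunging from the innermost stable circular orbit (ISCO), at $r=2M$, has $L=2M$ and $E^2=2/e$. At the throat, the ellipse has $R=eM$, $y=e^{3/2}M/\sqrt2\approx3.17M$ and $v^2=1-5/(2e)\approx0.08$. The quantity in Eq.~(\ref{main}) falls from $1$ to $1/4$ and then rises back towards $1$. For a plunge from the ISCO of a Schwarzschild BH, it decreases monotonically from $3$ to $1/3$.

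A more instructive example is the WH of Ref.~\cite{sv} with throat radius $2M<r_0<3M$. It has the same capture radius and the same ISCO frequency as the Schwarzschild BH, so neither can reveal it. Here Eq.~(\ref{main}) falls from $3$ to $r_0^2/(12M^2)$ and then rises back towards $3$.

We turn to rotating objects. Outside horizons, the metric of the equatorial plane can be put in the form $g_{AB}\,dx^Adx^B+d\sigma^2$, where $A,B\in\{t,\phi\}$, $\det g_{AB}<0$, and $\sigma$ is the proper radial distance. Ergoregions are allowed. We define along the trajectory
\begin{equation}
V^A=(t',\phi')\,,\qquad H^{AB}=\sigma'^2g^{AB}\,,
\end{equation}
and we denote the inverse of $H^{AB}$ by $H_{AB}$. From $\tau'^2=-\sigma'^2(1+H_{AB}V^AV^B)$ and $E=-\sigma'^2H_{tA}V^A/\tau'$ we can solve for $\sigma'^2/E^2$. Using $u$ as the radial coordinate, the equatorial metric becomes
\begin{equation}\label{scale}
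\frac{ds^2}{E^2}=-\frac{1+H_{CD}V^CV^D}{(H_{tC}V^C)^2}\left(H_{AB}\,dx^Adx^B+du^2\right).
\end{equation}
It is thus sufficient to measure $V^A$ and $H^{AB}$. The throat test is then applied to the $\phi\phi$ component of Eq.~(\ref{scale}).

In case 2, the rays with $\beta_n=0$ lie in the equatorial plane, so $p_\sigma^2=-g^{AB}p_Ap_B$ with $p_A=(-1,\lambda_n)$. By Eq.~(\ref{z}), the points $(\lambda_n,z_n)$ lie on the conic
\begin{equation}\label{conic}
(z-t'+\lambda\phi')^2+H^{tt}-2\lambda H^{t\phi}+\lambda^2H^{\phi\phi}=0\,.
\end{equation}
For $\sigma'\neq0$ this conic is nondegenerate, since $\det H^{AB}\ne0$. Different rays have different $(\lambda,p_\sigma)$ and therefore give different points. Five distinct points of a nondegenerate conic determine it uniquely. Once the coefficient of $z^2$ is normalized to one, those of $z$ and $\lambda z$ give $t'$ and $\phi'$, and the other three give $H^{AB}$. This proves case 2, with no assumption of separability.

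In case 3 the inverse metric has the form
\begin{equation}\label{sep}
\begin{aligned}
\Sigma\,g^{\mu\nu}p_\mu p_\nu={}&G^{AB}(x)\,p_Ap_B+p_x^2+p_\theta^2\\
&+\cos^2\theta\left(\frac{p_\phi^2}{\sin^2\theta}-a^2p_t^2\right).
\end{aligned}
\end{equation}
The three functions $G^{AB}$, the reflection-symmetric function $\Sigma(x,\theta)>0$, and the constant $a$ are all unknown. This class contains the Kerr metric, its separable radial deformations~\cite{joh}, and the WHs of Refs.~\cite{bueno,mazza}. On the equator, $H^{AB}=x'^2G^{AB}$.

The angular part of Eq.~(\ref{sep}) is conserved along each ray, and we evaluate it at the observer. Using Eq.~(\ref{z}), we find
\begin{equation}\label{quad}
\beta_n^2=-\hat G^{AB}p_Ap_B-\frac{(z_n-t'+\lambda_n\phi')^2}{x'^2}\,,
\end{equation}
where $\hat G^{tt}=G^{tt}-a^2\cos^2i$, $\hat G^{t\phi}=G^{t\phi}$ and $\hat G^{\phi\phi}=G^{\phi\phi}+\cot^2i$. So $\beta^2$ is a quadratic polynomial in $(\lambda,z)$. Six images determine its six coefficients if
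\begin{equation}\label{det}
\det\left(1,\ \lambda_n,\ z_n,\ \lambda_n^2,\ \lambda_nz_n,\ z_n^2\right)_{n=1,\dots,6}\neq0\,.
\end{equation}
This is our first condition. The coefficients of $z^2$, $z$ and $\lambda z$ give $x'^2$, $t'$ and $\phi'$, and the other three give $\hat G^{AB}$.

Only the constant $a^2\cos^2i$ is missing. Along a geodesic, $V^A$ is proportional to $-G^{At}+\ell\,G^{A\phi}$, which implies
\begin{equation}\label{spin}
\ell\,N+(a^2\cos^2i)\,\phi'=t'G^{t\phi}-\phi'\hat G^{tt}\,,
\end{equation}
where $N=t'G^{\phi\phi}-\phi'G^{t\phi}$ is already known. Our second condition is that $N(u)$ and $\phi'(u)$ be linearly independent functions. Equation~(\ref{spin}) at two suitable instants then fixes $\ell$ and $a^2\cos^2i$. We obtain $H^{AB}$, and Eq.~(\ref{scale}) gives the metric. This proves case 3.

Condition~(\ref{det}) is not automatic. It fails in spherical symmetry, where the images are aligned on the sky, and there one has to use case 1. In the Appendix we prove that both conditions can be met for every Kerr BH with $0<a<M$ and every $0<i<\pi/2$, once the hot spot is behind the polar spherical photon orbit. The same holds for the WHs of Refs.~\cite{bueno,mazza} whose throat is inside that orbit, including those with exactly the Kerr shadow. In particular, no metric of the form~(\ref{sep}) with a throat on this part of the trajectory can reproduce the images of a plunge into a Kerr BH seen at the same inclination.

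\section{Summary and conclusions}

The test of Ref.~\cite{lb} relies on the apparent photon capture radius, and it separates BHs only from those WHs for which this radius is different. In this paper, we have shown that the secondary image carries much more information when the hot spot is plunging. Together with the primary image and the capture radius, it gives the metric along the infall in any static and spherically symmetric spacetime. With a third image, the capture radius is not needed. Equation~(\ref{main}) measures the areal radius in units of $L$, and a minimum of this quantity is a detection of a throat. For rotating objects, we have obtained the equatorial metric from five images in the edge-on case, and from six images in separable spacetimes under conditions~(\ref{det}) and $N\not\propto\phi'$.

The test has some limits. It only concerns the radii swept during the observation, so the absence of a minimum does not prove that there is a horizon further in. The conformal factor relies on geodesic motion, while real hot spots are extended and may feel magnetic forces. The method also requires separate, time-resolved tracks of the images, which present instruments do not provide (see~\cite{xie} for the detectability of the secondary image). We have not studied the effect of noise. The rotating results are still more demanding, and our existence proof uses images of high order. Whether the six brightest images are sufficient remains open.

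\appendix*

\section{Existence of six suitable images}

We set $M=1$ and take $0<a<1$ and $0<i<\pi/2$. For Kerr BHs and for the WHs of Refs.~\cite{bueno,mazza}, the rays obey $p_x^2=U-\eta$ and $p_\theta^2=\eta-\Theta$, where $\eta$ is the Carter constant and
\begin{equation}
\begin{aligned}
U&=-G^{AB}p_Ap_B=\frac{(r^2+a^2-a\lambda)^2}{\Delta}-(\lambda-a)^2,\\
\Theta&=\cos^2\theta\left(\frac{\lambda^2}{\sin^2\theta}-a^2\right),\quad \Delta=r^2-2r+a^2 .
\end{aligned}
\end{equation}
The spherical photon orbits of Kerr, of radius $\tilde r$, have~\cite{teo,gl}
\begin{equation}\label{sph}
\begin{aligned}
\lambda&=\Lambda(\tilde r)=-\frac{\tilde r^3-3\tilde r^2+a^2\tilde r+a^2}{a(\tilde r-1)}\,,\\
\eta&=\eta_c=\frac{\tilde r^3\left[4a^2-\tilde r(\tilde r-3)^2\right]}{a^2(\tilde r-1)^2}\,.
\end{aligned}
\end{equation}
As $a\,d\Lambda/d\tilde r=-2[(\tilde r-1)^3+1-a^2]/(\tilde r-1)^2<0$, $\eta_c$ is an analytic function of $\lambda$. It is positive between the values $\lambda_2<0<\lambda_1$ of the two equatorial orbits. Moreover,
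\begin{equation}
\partial_rU=\frac{2a(r-1)(r^2+a^2-a\lambda)}{\Delta^2}\,[\lambda-\Lambda(r)]\,.
\end{equation}
For small $|\lambda|$, the only critical point of $U$ outside the Kerr horizon radius $r_+$ is therefore a nondegenerate minimum, with value $\eta_c$.

Let $r_*$ be the radius of the polar orbit, $\Lambda(r_*)=0$. For the BH, $r(x)$ has no critical point outside the horizon. For the WHs it has a single one, a minimum $r_0$, and we assume $r_+<r_0<r_*$. We fix an instant at which $x'\neq0$ and the hot spot, at $(x_s,\phi_s)$ and radius $r_s$, is behind the sphere $r=r_*$ on the observer's side. It may be beyond the throat. The observer is at a large but finite $x_{\rm obs}$.

\emph{The polar action is not affine.} For $\eta>0$ and $\lambda\ne0$, the ray oscillates between two simple turning points in $\theta$. We define
\begin{equation}
J(\lambda,\eta)=\int_0^\pi\sqrt{\max(\eta-\Theta,0)}\;d\theta
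\end{equation}
and $j(\lambda)=J(\lambda,\eta_c(\lambda))$. The function $j$ is analytic on $(\lambda_2,0)$ and on $(0,\lambda_1)$, and it is continuous at $0$ by dominated convergence.

The equatorial radii $r_1<r_2$ solve $r(r-3)^2=4a^2$. With $\chi=\sqrt{r_1}$ or $\chi=-\sqrt{r_2}$, we have $a=\chi(3-\chi^2)/2$ and $\lambda_k=\chi(3+\chi^2)/2$. At these points $\lambda_k^2-a^2=3r_k^2$ and $d\eta_c/d\lambda=\partial_\lambda U=-4\chi^3/(r_k-1)$. For small oscillations, $J\simeq\pi\eta/(2\sqrt{\lambda^2-a^2})$. Hence $j(\lambda_k)=0$ and
\begin{equation}\label{slope}
-\lambda_k\frac{dj}{d\lambda}\bigg|_{\lambda_k}=\frac{\pi}{\sqrt3}\left(w_k+5+\frac4{w_k}\right),\quad w_k=r_k-1\,.
\end{equation}
If $j$ were affine on both intervals, the two numbers~(\ref{slope}) would both equal $j(0)$, which requires $w_1w_2=4$. However, $w_1$ and $w_2$ are roots of $w^3-3w^2+4-4a^2$, whose third root satisfies $-1<w_3<0$. Thus $w_1w_2=w_3(w_3-3)<4$.

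By analyticity, there are compact intervals $I$, arbitrarily close to $0$ and not containing it, on which $d^2j/d\lambda^2\neq0$. We choose one on which $\eta_c>\max[0,\Theta(i)]$ and $\tilde r\neq r_s$. We take it so close to $0$ that the minimum of $U$ on $[x_s,x_{\rm obs}]$ is $\eta_c$, attained at one or two nondegenerate interior points.

\emph{Regular images accumulate on an arc.} Take $\lambda\in I$ and $\delta=\eta_c(\lambda)-\eta\in(0,\delta_0]$, with $\delta_0$ small. Consider the outgoing ray that leaves the equator northwards, completes $m$ polar oscillations, and then reaches $\theta=i$. Its radial and polar actions add up to
\begin{equation}
S_m=\Xi+2mJ+J_0\,,\qquad \Xi=\int_{x_s}^{x_{\rm obs}}\sqrt{U-\eta}\;dx\,,
\end{equation}
where $J_0=\int_i^{\pi/2}\sqrt{\eta-\Theta}\,d\theta$. By the Hamilton--Jacobi equations, the ray reaches the observer if and only if $\partial_\eta S_m=0$ and $\partial_\lambda S_m=\phi_s$ modulo $2\pi$. These conditions keep their form, with $\partial_\delta$ in place of $\partial_\eta$, in the variables $(\lambda,\delta)$, which we now use.

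The functions $J$ and $J_0$ are smooth up to $\delta=0$, and $\partial_\delta J<0$. Near each minimum of $U$, the Morse lemma with parameters provides a coordinate $\zeta$ with $U-\eta_c=\zeta^2$. Therefore $\Xi$ is a smooth function plus $\int h(\zeta,\lambda)\sqrt{\zeta^2+\delta}\,d\zeta$, where $h\geq0$ is smooth, has compact support, and is positive at $\zeta=0$. As $\delta\to0$, uniformly on $I$,
\begin{equation}
\begin{aligned}
\partial_\delta\Xi&\asymp|\ln\delta|\,,& -\partial_\delta^2\Xi&\asymp1/\delta\,,\\
\partial_\lambda\partial_\delta\Xi&=O(|\ln\delta|)\,,& \partial_\lambda^2\Xi&=O(1)\,,
\end{aligned}
\end{equation}
where $\asymp$ means that the ratio is bounded above and below by positive constants.

For large $m$, $\partial_\delta S_m$ is positive as $\delta\to0$ and negative at $\delta_0$. At any of its zeros we have $|\ln\delta|\asymp m$, and hence $-\partial_\delta^2S_m\asymp1/\delta$. The zero $\delta_m(\lambda)$ is therefore unique, smooth in $\lambda$, and exponentially small. The function $f_m(\lambda)=S_m(\lambda,\delta_m(\lambda))$ satisfies
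\begin{equation}
\frac{d^2f_m}{d\lambda^2}=\partial_\lambda^2S_m-\frac{(\partial_\lambda\partial_\delta S_m)^2}{\partial_\delta^2S_m}=2m\frac{d^2j}{d\lambda^2}+O(1)\,.
\end{equation}
For some constant $C$, the remaining condition, $df_m/d\lambda=\phi_s$ modulo $2\pi$, thus has a solution in every subinterval of $I$ of length $C/m$. The Hessian of $S_m$ is nondegenerate there, so the image is regular by the implicit function theorem. Regular images therefore accumulate at every point $(\lambda,\eta_c(\lambda))$ with $\lambda\in I$.

\emph{The images do not lie on a conic.} Suppose that Eq.~(\ref{det}) fails for every choice of six regular images. Then all their points $(\lambda,z)$ are zeros of one nonzero polynomial of degree at most two. Since $x'\ne0$, Eq.~(\ref{z}) is an invertible affine map between $(\lambda,z)$ and $(\lambda,p_x)$. Passing to the limit, we get a nontrivial relation on $I$,
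\begin{equation}\label{rel}
k_1P^2+(k_2\lambda+k_3)P+k_4\lambda^2+k_5\lambda+k_6=0\,,
\end{equation}
where $P^2=U(x_s)-\eta_c$. Inserting Eq.~(\ref{sph}), we find
\begin{equation}
P^2=\frac{(r_s-\tilde r)^2}{\Delta_s(\tilde r-1)^2}\left(q^2-4\Delta_s\tilde r\right),
\end{equation}
with $q=\tilde r^2+(r_s-3)\tilde r+r_s$ and $\Delta_s=\Delta(r_s)>0$.

The last factor is not the square of a polynomial in $\tilde r$. If it were $\bar q^2$, with $\bar q$ monic, then $(q-\bar q)(q+\bar q)=4\Delta_s\tilde r$ would have degree one, although $q+\bar q$ has degree two. Hence $P$ is not a rational function of $\tilde r$, while $P^2$ and $\lambda$ are. This forces $k_2=k_3=0$, and then $k_1\ne0$. Since $U(x_s)$ is quadratic in $\lambda$, Eq.~(\ref{rel}) makes $\eta_c$ a polynomial in $\lambda$ of degree at most two.

This would be an identity between rational functions of $\tilde r$. However, $|\lambda|\to\infty$ both as $\tilde r\to\infty$ and as $\tilde r\to1$, and $\eta_c/\lambda^2$ tends to $-1$ in the first limit and to $-1/(1-a^2)$ in the second. We have a contradiction, so some six regular images satisfy Eq.~(\ref{det}).

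Lastly, we check the second condition. Here $G^{\phi\phi}=1-a^2/\Delta$, $G^{t\phi}=-2ar/\Delta$ and $\det G^{AB}=-r^4/\Delta$, so that
\begin{equation}
\frac{\phi'}{N}=\frac{\ell\,G^{\phi\phi}-G^{t\phi}}{-\det G^{AB}}=\frac{\ell\,(r-2)+2a}{r^3}\,.
\end{equation}
For $a\neq0$ this is not constant on any interval of radii, and the proof is complete.

\end{document}
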